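\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Diam}{diam}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\newcommand{\stella}{\mathop{{\prod}^{*}}}

\title{\bf Rigidity and failure of Landau-Toeplitz theorems\\ for slice regular functions}
\author{Claude}
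\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili and Sarfatti proved the Landau-Toeplitz inequalities for the regular $n$-diameter of a slice regular function on the quaternionic unit ball. For $n>2$ they conjectured that only affine functions give equality. We prove this conjecture for every $n$, together with a stability estimate whose constant does not depend on $n$. The theorem therefore extends to the transfinite diameter.

We then show that the regular $n$-diameter cannot be replaced by the Euclidean one. For the Euclidean $n$-diameter, the bound on the derivative holds exactly when $n\le 3$. The growth bound fails for every $n$, even for the ordinary diameter.
\end{abstract}

\section{Introduction}

In 1907 Landau and Toeplitz \cite{LT} found a version of the Schwarz Lemma in which the image of the unit disc $\D$ is measured by its diameter. A century later Burckel, Marshall, Minda, Poggi-Corradini and Ransford \cite{BMMPR} extended it to the whole scale of \emph{$n$-diameters}
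\[
d_n(E)=\sup_{w_1,\dots,w_n\in E}\Big(\prod_{j<k}|w_k-w_j|\Big)^{1/N},\qquad N=\frac{n(n-1)}2 .
\]
These decrease from $d_2(E)=\Diam E$ to the \emph{transfinite diameter} $d_\infty(E)=\lim_n d_n(E)$.

\begin{teo}[\cite{LT,BMMPR}]\label{complex}
Let $2\le n\le\infty$ and let $f$ be holomorphic on $\D$, with $d_n(f(\D))=d_n(\D)$. Then $d_n(f(r\D))\le d_n(r\D)$ for $0<r<1$, and $|f'(0)|\le1$. Equality in any one of these inequalities forces $f$ to be affine.
\end{teo}

The slice regular functions of Gentili and Struppa \cite{GS07,GSS} on the unit ball $\B$ of the quaternions $\HH$ are the sums of convergent series $f(q)=\sum_{m\ge0}q^ma_m$. Their slice derivative at the origin is $\p_cf(0)=a_1$. Since $q\mapsto f(qw)$ is in general not slice regular, Gentili and Sarfatti \cite{GS} used the functions $f_w(q)=\sum_{m\ge 0} q^mw^ma_m$ and the $*$-product (see Section \ref{prel}) to measure the image of $f$.

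\begin{defn}
For $2\le n<\infty$ and $0<r<1$, the \emph{regular $n$-diameter} of $f(r\B)$ is
\[
\tilde d_n(f(r\B))=\max_{w_1,\dots,w_n\in\overline\B}\ \max_{|q|\le r}\Big|\stella_{j<k}(f_{w_k}-f_{w_j})(q)\Big|^{1/N},
\]
with the factors in lexicographic order. We add the endpoint $\tilde d_\infty(f(r\B))=\limsup_n\tilde d_n(f(r\B))$. In all cases $\tilde d_n(f(\B))=\lim_{r\to1^-}\tilde d_n(f(r\B))$.
\end{defn}

The main theorem of \cite{GS} is the analogue of Theorem \ref{complex} for $\tilde d_2$. For $2<n<\infty$ that paper obtains the two inequalities and leaves the case of equality as a conjecture \cite[end of Section 4]{GS}. It settles equality for a different quantity, the slice $3$-diameter, using the fact that extremal triples in $\overline\B$ are planar. Wang \cite{Wang} later extended the case $n=2$ to the octonions, and proved a version for $\sup_I\Diam f(\B_I)$, where the $\B_I$ are the complex slices of $\B$.

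Our first result proves the conjecture, in quantitative form and in the full range of Theorem \ref{complex}.

\begin{teo}[Landau-Toeplitz Theorem for the regular $n$-diameter]\label{main}
Let $2\le n\le\infty$ and let $f(q)=\sum q^ma_m$ be slice regular on $\B$. Unless $f(q)=a_0+qa_1$, the ratio $\tilde d_n(f(r\B))/r$ is strictly increasing in $r$. If $\tilde d_n(f(\B))=d_n(\B)$, then
\begin{equation}\label{LT}
\tilde d_n(f(r\B))\le d_n(r\B)\quad\text{for all } r\in(0,1),\qquad\text{and}\qquad |\p_cf(0)|\le1 .
\end{equation}
Equality holds in the first inequality for some $r$, or in the second, if and only if $f(q)=a+qb$ with $|b|=1$. Moreover, for every $R\in(0,1)$,
\begin{equation}\label{stab}
\sum_{m\ge2}|a_m|R^m\le C(R)\sqrt{1-|\p_cf(0)|},
\end{equation}
where $C(R)$ depends neither on $f$ nor on $n$.
\end{teo}

The square root in \eqref{stab} is optimal already for $n=2$ (Remark \ref{sharp}).

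It is natural to ask whether Theorem \ref{complex} holds in $\HH$ as it stands, with the Euclidean $n$-diameter of the set $f(\B)$. Since $d_n\le\tilde d_n$ on images of balls, this would impose a weaker hypothesis on $f$. Our second result decides the question for both inequalities and for every finite $n$.

\begin{teo}[The Euclidean $n$-diameter]\label{euclid}
For $2\le n<\infty$, let $\mathcal F_n$ be the class of slice regular functions $f(q)=\sum q^ma_m$ on $\B$ with $d_n(f(\B))=d_n(\B)$.
\begin{enumerate}
\item[(i)] The inequality $|\p_cf(0)|\le1$ holds throughout $\mathcal F_n$ if and only if $n\le3$. For $n=2,3$, every $f\in\mathcal F_n$ satisfies
\begin{equation}\label{H2}
|a_1|^2+\frac13\sum_{m\ge2}|a_m|^2\le1 .
\end{equation}
\item[(ii)] If $n\ge3$, then for every $r\in(0,1)$ there is a polynomial $f\in\mathcal F_n$ of degree at most $5$ with $d_n(f(r\B))>d_n(r\B)$.
\item[(iii)] If $f\in\mathcal F_2$ and $0<r\le1/4$, then $\Diam f(r\B)\le2r$, with equality only for affine $f$. However, for every $r<1$ close enough to $1$ there is $f\in\mathcal F_2$ with $\Diam f(r\B)>2r$.
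\end{enumerate}
\end{teo}

For $n=2$, the bound $|\p_cf(0)|\le1$ and its equality case are contained in \cite[Theorems 1.5 and 1.6]{Wang}.

The idea of differentiating at an extremal configuration goes back to \cite{LT} and is used in \cite{BMMPR,GS}. Convexity in $\log r$ is used here as in \cite{BMMPR}. The new obstacle is that the configurations realizing $d_n(\B)$ are unknown for general $n$. We avoid the need to know them by averaging one of them over the orthogonal group. What remains of the configuration is a quadratic form of known sign, and the other terms are explicit integrals over $\p\B$.

\section{Preliminaries}\label{prel}

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\HH=\rr^4$ and $\s=\{I\in\HH:I^2=-1\}$. For $I\in\s$ we set $L_I=\rr+\rr I$ and $\B_I=\B\cap L_I$. From now on we say \emph{regular} for slice regular. On each disc $\B_I$ a regular function $f$ is a holomorphic map into $\HH=L_I\oplus L_I^\perp\cong\C^2$. Hence $|f|^\alpha$ is subharmonic there for all $\alpha>0$, and the maximum principle, the Cauchy estimates and the Schwarz Lemma apply. The \emph{$*$-product} is
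\[
\Big(\sum q^ma_m\Big)*\Big(\sum q^mb_m\Big)=\sum_mq^m\sum_{l=0}^ma_lb_{m-l}.
\]
At real points it agrees with the pointwise product.

Let $\HH_\C=\HH\otimes_\rr\C\cong\C^4$, with Hermitian norm $|\cdot|$, and let $\iota$ be the imaginary unit of $\C$. Extend $\langle\cdot,\cdot\rangle$ to $\HH_\C$ complex \emph{bilinearly}, and put $\NN(X)=\langle X,X\rangle$. The polynomial identity $\NN(XY)=\NN(X)\NN(Y)$ holds on $\HH$, hence on $\HH_\C$. The \emph{stem function} \cite{GP} of $G(q)=\sum q^mc_m$ is the map $\widehat G:\D\to\HH_\C$ given by $\widehat G(z)=\sum z^mc_m$.

\begin{lem}\label{stem}
If $G_1,\dots,G_N$ are regular and $|G_1*\dots*G_N|\le K$ on $\B$, then $\prod_l|\NN(\widehat G_l(z))|\le K^2$ on $\D$.
\end{lem}

\begin{proof}
The stem function of $G=G_1*\dots*G_N$ is $\widehat G_1\cdots\widehat G_N$. If $\widehat G(x+\iota y)=A+\iota B$ with $A,B\in\HH$, then $G(x\pm yI)=A\pm IB$. Therefore
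\[
|\NN(A+\iota B)|\le|A|^2+|B|^2=\tfrac12\big(|A+IB|^2+|A-IB|^2\big)\le K^2.\qedhere
\]
\end{proof}

We will use the following facts about the complex plane.

\begin{teo}\label{plane}
Let $2\le n<\infty$ and let $F(z)=\sum c_mz^m$ be holomorphic on $\D$.
\begin{enumerate}
\item[(a)] A segment of length $\ell$ has $n$-diameter at least $\ell/4$ \cite[Chapter 5]{Ran}.
\item[(b)] $d_n(\D)=n^{1/(n-1)}$, and $\Area E\le\pi\,d_n(E)^2/d_n(\D)^2$ for compact $E\subset\C$ \cite[Section 1.3]{BMMPR}.
\item[(c)] $\pi\sum_{m\ge1}|c_m|^2\le\Area F(\D)$, the area being taken without multiplicity \cite{ATU,Kob}.
\item[(d)] If $|F|\le1$, then $|c_m|\le1-|c_0|^2$ for $m\ge1$ (the classical inequality of F.~Wiener).
\end{enumerate}
\end{teo}

Projecting onto lines, we deduce from (a) that
\begin{equation}\label{conn}
\Diam E\le4\,d_n(E)\qquad\text{for every connected }E\subset\HH .
\end{equation}

An $n$-tuple in $\overline\B$ that realizes $d_n(\B)$ is called a \emph{Fekete configuration}. Its properties below are standard; see for instance \cite{DM}.

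\begin{lem}\label{fekete}
A Fekete configuration lies on $\p\B$ and satisfies
\begin{equation}\label{equil}
\sum_{k\ne j}\frac{w_j-w_k}{|w_j-w_k|^2}=\frac{n-1}2\,w_j\quad(j=1,\dots,n),\qquad\sum_jw_j=0 .
\end{equation}
\end{lem}

\begin{proof}
In $\rr^4$ the function $x\mapsto\sum_{k\neq j}\log|x-w_k|$ has positive Laplacian away from its poles, so its maximum point $w_j$ lies on $\p\B$. Its gradient at $w_j$ is a multiple of $w_j$. The multiple is determined by $\langle w_j-w_k,w_j\rangle=\frac12|w_j-w_k|^2$. Summing over $j$ gives the last identity.
\end{proof}

In particular, for $n=3$ the Fekete configurations are exactly the equilateral triangles inscribed in great circles. Thus $d_n(\B)=d_n(\D)$ for $n=2,3$.

\section{Averaged variations of a Fekete configuration}\label{var}

In this section and the next, $c$, $C$, $C_0$ and $s_0$ are positive absolute constants; $c$ and $C$ may change from line to line. In particular they do not depend on $n$.

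Fix $2\le n<\infty$ and a Fekete configuration $(w_1,\dots,w_n)$. Let $\mu$ be the law of the pair $(u,v)=(Aw_j,Aw_k)$, where $A\in O(4)$ is Haar distributed and $(j,k)$ is an independent, uniformly chosen ordered pair of distinct indices. The measure $\mu$ is symmetric in $u,v$, and its marginals are the normalized surface measure $\sigma$ of $\p\B$. Given $u$ and $|u-v|$, the mean of $v$ is a real multiple of $u$. Hence
\begin{equation}\label{orth}
\int\frac{\langle Y(u),v\rangle}{|u-v|^2}\,d\mu=0
\end{equation}
for every \emph{tangent field}, that is, every smooth $Y:\p\B\to\HH$ with $Y(u)\perp u$.

For smooth maps $X,Y:\p\B\to\HH_\C$ put
\[
e=\frac{u-v}{|u-v|},\qquad X^\sharp=\frac{X(u)-X(v)}{|u-v|},\qquad\|X\|=\sup|X|+\sup_{u\neq v}|X^\sharp|,
\]
\[
B(X,Y)=\int\Big(\langle X^\sharp,Y^\sharp\rangle-2\langle e,X^\sharp\rangle\langle e,Y^\sharp\rangle\Big)d\mu,\qquad
H(X,Y)=\int\langle X,Y\rangle\,d\sigma-B(X,Y).
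\]
If $X\in\HH_\C$ is within distance $1/4$ of $\p\B$, then $|\NN(X)-1|\le9/16$. On this set the principal branch $L(X)=\frac12\log\NN(X)$ is therefore holomorphic, with bounded derivatives of each order. At $e$ we have
\begin{equation}\label{DL}
L(e)=0,\qquad DL(e)X=\langle e,X\rangle,\qquad D^2L(e)(X,Y)=\langle X,Y\rangle-2\langle e,X\rangle\langle e,Y\rangle .
\end{equation}

A tangent field $Y$ with $\|Y\|\le1$ defines maps of $\p\B$ to itself,
\[
T_s(u)=\frac{u+sY(u)}{\sqrt{1+s^2|Y(u)|^2}}=u+sY(u)-\frac{s^2}2|Y(u)|^2u+\cdots .
\]
The series converges in the norm $\|\cdot\|$ for small $s$, uniformly in $Y$. So there is $s_0\in(0,1)$ such that
\begin{equation}\label{Ts}
\|T_s-\mathrm{id}\|\le\tfrac18,\qquad\|\p_sT_s\|+\|\p_s^2T_s\|\le C\qquad\text{for }|s|\le s_0 .
\end{equation}

\begin{lem}\label{forms}
Let $X:\p\B\to\HH$ and $\phi:\p\B\to\rr$ be smooth, and let $Y$ be a tangent field. Then
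\begin{enumerate}
\item[(a)] $\int\langle e,X^\sharp\rangle\,d\mu=\int\langle X(u),u\rangle\,d\sigma$;
\item[(b)] $B(\phi u,Y)=0$, where $\phi u$ denotes the map $u\mapsto\phi(u)u$;
\item[(c)] $0\le H(Y,Y)\le\|Y\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, the left side of (a) equals $2\int\langle X(u),u-v\rangle|u-v|^{-2}d\mu$. The tangential part of $X$ contributes zero by \eqref{orth}. For the normal part, use $\langle u,u-v\rangle=\frac12|u-v|^2$.

For (b), write
\[
\phi(u)u-\phi(v)v=\frac{\phi(u)+\phi(v)}2(u-v)+\frac{\phi(u)-\phi(v)}2(u+v).
\]
Since $u+v\perp u-v$, the integrand of $B(\phi u,Y)$ reduces to
\[
\frac{\phi(u)\langle Y(u),v\rangle+\phi(v)\langle Y(v),u\rangle}{|u-v|^2},
\]
and \eqref{orth} applies.

For (c) we may assume $\|Y\|\le1$. Each configuration $(T_s(Aw_j))_j$ competes in the definition of $d_n(\B)$. Hence $\int L(T_s^\sharp)\,d\mu\le0$, with equality at $s=0$. By \eqref{DL} and (a), the second derivative of this integral at $s=0$ is $B(Y,Y)-\int|Y|^2d\sigma=-H(Y,Y)$. This proves the lower bound. The upper bound follows from $B(Y,Y)\ge-\sup|Y^\sharp|^2$.
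\end{proof}

For a smooth map $h:\overline\B\to\HH_\C$ with differential $Dh$, and a tangent field $Y$, define
\begin{equation}\label{Lambda}
\Lambda(h,Y)=B(h,Y)+\int\big\langle e,(Dh\cdot Y)^\sharp\big\rangle\,d\mu .
\end{equation}
This expression is complex linear in $h$. The next lemma, which is the key step, shows that $\Lambda$ detects every monomial of degree at least two, uniformly in $n$.

\begin{lem}\label{key}
For every $m\ge2$ and $b\in\HH$ there is a tangent field $Y$ with $\|Y\|\le1$ and $\Lambda(u^mb,Y)\ge c|b|$.
\end{lem}

\begin{proof}
Assume $|b|=1$ and let $h(u)=u^mb$. On $\p\B$ write $h=\phi u+X$, where $\phi=\langle h,u\rangle=\RRe(u^{m-1}b)$ and $X$ is tangent. Note that $\|X\|\le Cm$. Let $\nabla$ and $\Div$ be the gradient and divergence of $\p\B$. For tangent $Y$ we have $\langle\nabla\phi,Y\rangle=\langle Dh\cdot Y,u\rangle+\langle X,Y\rangle$. So Lemma \ref{forms}(a),(b) gives
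\[
\Lambda(h,Y)=\int\langle\nabla\phi,Y\rangle\,d\sigma-H(X,Y).
\]
Take $Y_t=t\nabla\phi-X$ with $t\ge0$. Integrating by parts and using $H(X-\frac t2\nabla\phi,X-\frac t2\nabla\phi)\ge0$, we get
\begin{equation}\label{Yt}
\Lambda(h,Y_t)\ge\int\phi\Div X\,d\sigma+t\int|\nabla\phi|^2d\sigma-\frac{t^2}4H(\nabla\phi,\nabla\phi).
\end{equation}

We compute the first integral. At $u=e^{I\theta}$, $0<\theta<\pi$, an orthonormal basis of the tangent space consists of $Iu$ and two units $J,K$ orthogonal to $L_I$. We have $Dh\cdot(Iu)=mIu^mb$. Since $uJ=J\bar u$, we also have $Dh\cdot J=\frac{\sin m\theta}{\sin\theta}Jb$, and likewise for $K$. Taking the trace and subtracting the contribution $3\phi$ of $\phi u$ gives
\[
\Div X=(m-3)\phi+2\,\frac{\sin m\theta}{\sin\theta}\RRe b,\qquad
\phi=\cos((m-1)\theta)\RRe b-\sin((m-1)\theta)\langle I,b\rangle .
\]
Under $\sigma$, the unit $I$ is uniform on $\s$ and $\theta$ is independent of it, with density $\frac2\pi\sin^2\theta$. Therefore
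\[
\int\phi\Div X\,d\sigma=(m-3)\int\phi^2d\sigma+(\RRe b)^2,\qquad
\int\phi^2d\sigma=\begin{cases}\frac14,&m=2,\\[2pt] \frac12(\RRe b)^2+\frac16|\IIm b|^2,&m\ge3.\end{cases}
\]

If $m\ge4$, take $t=0$. Then \eqref{Yt} gives $\Lambda(h,Y_0)\ge(m-3)/6\ge m/24$.

If $m=3$, the first integral in \eqref{Yt} is nonnegative. The function $\RRe(u^2b)$ is nonconstant on $\p\B$ for every unit $b$, so $\int|\nabla\phi|^2d\sigma\ge c$ by compactness. Also $H(\nabla\phi,\nabla\phi)\le C$ by Lemma \ref{forms}(c). A small absolute value of $t$ thus gives $\Lambda(h,Y_t)\ge c$.

If $m=2$, then $\nabla\phi=\bar b-\phi u$, so $B(\nabla\phi,\nabla\phi)=0$ by Lemma \ref{forms}(b). Hence $H(\nabla\phi,\nabla\phi)=\int|\nabla\phi|^2d\sigma=\frac34$, and $t=2$ gives $\Lambda(h,Y_2)\ge-\frac14+\frac32-\frac34=\frac12$.

In each case $\Lambda(h,Y_t)\ge cm$ and $\|Y_t\|\le Cm$, so we may take $Y=Y_t/\|Y_t\|$.
\end{proof}

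\section{The Landau-Toeplitz Theorem for the regular $n$-diameter}

Let $f(q)=\sum q^ma_m$ be regular on $\B$. For $2\le n\le\infty$ set
\[
\varphi_n(r)=\frac{\tilde d_n(f(r\B))}{r\,d_n(\B)} .
\]
Here $d_n(\B)\ge1/2$, by \eqref{conn}. For finite $n$ and $v=(v_1,\dots,v_n)\in\overline\B^n$, consider the regular function
\[
G_v(q)=\stella_{j<k}\Big(\sum_{m\ge1}q^{m-1}(v_k^m-v_j^m)a_m\Big).
\]
The maximum principle gives
\begin{equation}\label{phiG}
d_n(\B)\,\varphi_n(r)=\max_{v}\max_{|q|\le r}|G_v(q)|^{1/N}.
\end{equation}
The monotonicity and the limit at $0$ contained in the next lemma appear, for finite $n$, in \cite[Section 4]{GS}.

\begin{lem}\label{basic}
For $2\le n\le\infty$, $\varphi_n$ is a nondecreasing convex function of $\log r$, and
\[
|a_1|\le\varphi_n(r)\le\sum_{m\ge1}m|a_m|r^{m-1},\qquad d_n(f(r\B))\le\tilde d_n(f(r\B)).
\]
\end{lem}

\begin{proof}
Let $n$ be finite. The function $|G_v|^{1/N}$ is subharmonic on each slice, so its maximum on $r\overline\B_I$ is nondecreasing and convex in $\log r$. These properties pass to the supremum over $v$ and $I$. The lower bound follows from \eqref{phiG} with $q=0$. The upper bound follows from $|v_k^m-v_j^m|\le m|v_k-v_j|$. For the last inequality, evaluate the $*$-product at the real point $q=r$, where $f_w(r)=f(rw)$. All the assertions are preserved by $\limsup_n$.
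\end{proof}

\begin{pro}\label{coef}
Let $n<\infty$, $\varphi_n\le1$ on $(0,1)$ and $|a_1|\ge1/2$. Put $\delta=-\log|a_1|$, $b_m=a_ma_1^{-1}$ and
\[
M(\rho)=\sup_{m\ge2}|b_m|\rho^{m-1},\qquad\eta(\rho)=\sum_{m\ge2}m^3|b_m|\rho^{m-1}.
\]
If $0<\rho<1$ and $\eta(\rho)\le1/9$, then $M(\rho)\le C_0\big(\sqrt\delta+\eta(\rho)^2\big)$.
\end{pro}

\begin{proof}
Write $\eta=\eta(\rho)$, and note that $0\le\delta<1$. For complex $z$ with $|z|\le\rho$, define $h_z:\overline\B\to\HH_\C$ by
\[
h_z(u)=\sum_{m\ge2}z^{m-1}u^mb_m .
\]
The map $h_z$ and its differentials in $u$ of order at most three are bounded by $\eta$. The $(j,k)$ factor of $G_v$ has stem function $\big(v_k-v_j+h_z(v_k)-h_z(v_j)\big)a_1$, and $|G_v|\le d_n(\B)^N$ on $\B$ by \eqref{phiG}. Lemma \ref{stem} therefore gives
\begin{equation}\label{sym}
\frac1N\sum_{j<k}\frac12\log\big|\NN\big(v_k-v_j+h_z(v_k)-h_z(v_j)\big)\big|\le\log d_n(\B)+\delta
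\end{equation}
for all $v\in\overline\B^n$.

Fix a tangent field $Y$ with $\|Y\|\le1$. For $|s|\le s_0$ and $|z|\le\rho$ set
\[
\Phi(s,z)=\int L\big(T_s^\sharp+(h_z\circ T_s)^\sharp\big)\,d\mu .
\]
By \eqref{Ts}, the argument of $L$ is within $\frac18+\frac98\eta\le\frac14$ of $e$. So $\Phi$ is well defined, continuous, and holomorphic for $|z|<\rho$. By the chain rule, $|\p_s^2\Phi|\le C$. Apply \eqref{sym} to $v_j=T_s(Aw_j)$, subtract $\frac1N\sum_{j<k}\log|w_k-w_j|=\log d_n(\B)$, and average over $A$. We obtain
\[
\RRe\Phi(s,z)\le\delta .
\]
Put $\psi(z)=\p_s\Phi(0,z)$. Taylor's formula at $\pm s$ gives, for $0<s\le s_0$,
\[
s\,|\RRe\psi(z)|\le\delta-\RRe\Phi(0,z)+Cs^2 .
\]
The mean of $\Phi(0,z)$ over $|z|=\rho$ is $\Phi(0,0)=0$. So the mean of $|\RRe\psi|$ over this circle is at most $\delta/s+Cs$. Choose $s=s_0\sqrt\delta$, or let $s\to0$ if $\delta=0$. For $l\ge1$, the Taylor coefficient $\psi_l$ of $\psi$ multiplied by $\rho^l$ is twice a Fourier coefficient of $\RRe\psi$ on this circle. Hence
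\begin{equation}\label{psil}
|\psi_l|\rho^l\le C\sqrt\delta\qquad(l\ge1).
\end{equation}

On the other hand,
\[
\psi(z)=\int DL(e+h_z^\sharp)\big(Y^\sharp+(Dh_z\cdot Y)^\sharp\big)\,d\mu ,
\]
where $|h_z^\sharp|+|(Dh_z\cdot Y)^\sharp|\le C\eta$. Expand $DL$ at $e$, using \eqref{DL}. The term of order zero is $\int\langle e,Y^\sharp\rangle d\mu$, which vanishes by Lemma \ref{forms}(a). The term of order one is $\Lambda(h_z,Y)$. Thus
\[
\Big|\psi(z)-\sum_{m\ge2}z^{m-1}\Lambda(u^mb_m,Y)\Big|\le C\eta^2\qquad(|z|\le\rho).
\]
The Cauchy estimates and \eqref{psil} now give $|\Lambda(u^mb_m,Y)|\rho^{m-1}\le C(\sqrt\delta+\eta^2)$ for every $m\ge2$. For each $m$, choose $Y$ as in Lemma \ref{key}.
\end{proof}

It remains to remove the smallness assumption and the quadratic error term.

\begin{teo}\label{quant}
For $R\in(0,1)$ there is a constant $C(R)$ such that, for every regular $f$ on $\B$, every $2\le n\le\infty$ and every $t\in(0,1)$,
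\begin{equation}\label{scale}
\sum_{m\ge2}|a_m|t^{m-1}R^m\le C(R)\sqrt{\varphi_n(t)\big(\varphi_n(t)-|a_1|\big)} .
\end{equation}
\end{teo}

\begin{proof}
We first prove \eqref{stab} when $n<\infty$ and $\varphi_n\le1$ on $(0,1)$. By \eqref{conn} and Lemma \ref{basic}, $\Diam f(\B)\le4d_n(\B)\le8$. So $|a_m|\le8$ for $m\ge1$, and \eqref{stab} is immediate if $|a_1|<1/2$.

Suppose $|a_1|\ge1/2$, and use the notation of Proposition \ref{coef}. Then $|b_m|\le16$ and $\delta\le2(1-|a_1|)$. The function $M$ is continuous on $[0,1)$, with $M(0)=0$. Put $R'=\sqrt R$. For $\rho\le R'$ we have
\[
\eta(\rho)\le K\,M(\rho)^{2/3},\qquad K=16^{1/3}\sum_{m\ge2}m^3(R')^{(m-1)/3}.
\]
Choose $\eps=\eps(R)>0$ with $K\eps^{2/3}\le1/9$ and $C_0K^2\eps^{1/3}\le1/2$. If $\rho\le R'$ and $M(\rho)\le\eps$, Proposition \ref{coef} gives $M(\rho)\le C_0\sqrt\delta+\frac12M(\rho)$, that is, $M(\rho)\le2C_0\sqrt\delta$.

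If $2C_0\sqrt\delta<\eps$, it follows by continuity that $M$ never reaches $\eps$ on $[0,R']$. Hence $M(R')\le2C_0\sqrt\delta$. If instead $2C_0\sqrt\delta\ge\eps$, then $M(R')\le16\le32C_0\sqrt\delta/\eps$. In both cases \eqref{stab} follows from
\[
\sum_{m\ge2}|a_m|R^m\le M(R')\sum_{m\ge2}R^{(m+1)/2}.
\]

Now let $f$ be any nonconstant regular function and let $n<\infty$. Then $\varphi_n(t)>0$, by \eqref{conn} and Lemma \ref{basic}. Applying what we have proved to $f(tq)/(t\varphi_n(t))$ gives \eqref{scale}. Since $C(R)$ does not depend on $n$, the case $n=\infty$ follows by taking $\limsup_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is affine, then $\varphi_n\equiv|a_1|$ by Lemma \ref{basic}. Conversely, suppose that $\varphi_n$ is not strictly increasing. Then it is constant on some interval $[s,t]$ with $s<t$. Being nondecreasing and convex in $\log r$, it is constant on $(0,t]$, with value $\lim_{r\to0}\varphi_n(r)=|a_1|$. By \eqref{scale}, $f$ is affine.

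If $\tilde d_n(f(\B))=d_n(\B)$, then $\varphi_n(r)\to1$ as $r\to1$. So either $f$ is affine with $|a_1|=1$, or $|a_1|<\varphi_n(r)<1$ for all $r\in(0,1)$. This proves \eqref{LT} and the equality statement. Letting $t\to1$ in \eqref{scale} gives \eqref{stab}.
\end{proof}

\begin{oss}\label{sharp}
The proof works for any order of the factors in the $*$-product. To see that the exponent $1/2$ in \eqref{stab} cannot be increased, note that
\begin{equation}\label{squares}
|u^2-v^2|=\tfrac12\big|(u+v)(u-v)+(u-v)(u+v)\big|\le|u+v|\,|u-v| .
\end{equation}
For $f(q)=q+\eps q^2$ with $\eps>0$, this gives
\[
\tilde d_2(f(\B))\le\max_{0\le t\le2}\sqrt{4-t^2}\,(1+\eps t)\le2+4\eps^2 .
\]
After normalization, $1-|a_1|\le2\eps^2$, while $|a_2|\sim\eps$ as $\eps\to0$.
\end{oss}

\section{The Euclidean $n$-diameter case}

In this section we prove parts (i) and (ii) of Theorem \ref{euclid}. We begin with the positive statement.

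\begin{pro}\label{area}
If $2\le n<\infty$ and $f(q)=\sum q^ma_m$ is regular on $\B$, then
\[
|a_1|^2+\frac13\sum_{m\ge2}|a_m|^2\le\frac{d_n(f(\B))^2}{d_n(\D)^2}.
\]
In particular, \eqref{H2} holds in $\mathcal F_2$ and in $\mathcal F_3$.
\end{pro}

\begin{proof}
We may assume that $f$ is bounded, by \eqref{conn}. Right multiplication by a unit quaternion is an isometry, so we may also assume that $a_1$ is real. Let $\pi_I$ be the orthogonal projection onto $L_I$. The function $\pi_If(z)=\sum z^m\pi_Ia_m$ is holomorphic on $\B_I$, and its image has $n$-diameter at most $d_n(f(\B))$. By Theorem \ref{plane}(b),(c),
\[
\sum_{m\ge1}|\pi_Ia_m|^2\le\frac{d_n(f(\B))^2}{d_n(\D)^2}.
\]
Now average over $I\in\s$. The mean of $|\pi_Ia|^2$ is $(\RRe a)^2+\frac13|\IIm a|^2$.
\end{proof}

The counterexamples for $n\geq3$ come from a first variation formula.

\begin{lem}\label{first}
Let $g$ be a regular polynomial, $f_\eps(q)=q+\eps qg(q)$ and $0<r\le1$. As $\eps\to0^+$,
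\[
\log\frac{d_n(f_\eps(r\B))}{d_n(r\B)}=\eps\max_w\frac1n\sum_{j=1}^n\RRe g(rw_j)+o(\eps),
\]
where the maximum is over all Fekete configurations $w$.
\end{lem}

\begin{proof}
Put $h(u)=ug(ru)$, so that $f_\eps(ru)/r=u+\eps h(u)$. Let $E(w)=\frac1N\sum_{j<k}\log|w_j-w_k|$. Since $h$ is Lipschitz on $\overline\B$, we have, uniformly over $n$-tuples of distinct points of $\overline\B$,
\[
E\big((w_j+\eps h(w_j))_j\big)=E(w)+\eps\,\ell(w)+O(\eps^2),\qquad
\ell(w)=\frac1N\sum_{j<k}\frac{\langle h(w_j)-h(w_k),w_j-w_k\rangle}{|w_j-w_k|^2}.
\]
The function $\ell$ is bounded and continuous on such $n$-tuples. So, as $\eps\to0$, the maximizers of the left side accumulate only at Fekete configurations. The maximum is therefore $\log d_n(\B)+\eps\max\ell+o(\eps)$, with $\max\ell$ taken over Fekete configurations. For these, \eqref{equil} gives $\ell(w)=\frac1n\sum\langle h(w_j),w_j\rangle=\frac1n\sum\RRe g(rw_j)$.
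\end{proof}

The following identity explains why the behaviour changes at $n=4$.

\begin{lem}\label{moment}
Every Fekete configuration satisfies
\begin{equation}\label{ident}
\frac{n-2}4\sum_j\RRe(w_j^2)=-\sum_{j<k}\frac{|\IIm w_j\times\IIm w_k|^2}{|w_j-w_k|^2},
\end{equation}
where $\times$ is the vector product of $\rr^3$. If $n\ge4$, both sides are strictly negative.
\end{lem}

\begin{proof}
Let $x_j=\RRe w_j$ and $t_{jk}=\langle w_j,w_k\rangle$. Then
\[
|\IIm w_j\times\IIm w_k|^2=(1-x_j^2)(1-x_k^2)-(t_{jk}-x_jx_k)^2,\qquad |w_j-w_k|^2=2(1-t_{jk}),
\]
so that
\[
\frac{|\IIm w_j\times\IIm w_k|^2}{|w_j-w_k|^2}=\frac{1+t_{jk}}2-x_jx_k-\frac{(x_j-x_k)^2}{|w_j-w_k|^2}.
\]
From \eqref{equil} we get
\[
\sum_{j<k}t_{jk}=-\frac n2,\qquad\sum_{j<k}x_jx_k=-\frac12\sum_jx_j^2,\qquad
\sum_{j<k}\frac{(x_j-x_k)^2}{|w_j-w_k|^2}=\frac{n-1}2\sum_jx_j^2 .
\]
Summing and using $\RRe(w_j^2)=2x_j^2-1$ gives \eqref{ident}.

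Suppose that the right side of \eqref{ident} vanishes. Then all the $w_j$ lie in one plane $L_I$. Take $J\in\s$ orthogonal to $I$, and put $v_j=w_j\cos\eps+w_j^2J\sin\eps\in\p\B$. Then
\[
|v_j-v_k|^2=|w_j-w_k|^2\big(1+(|w_j+w_k|^2-1)\sin^2\eps\big),\qquad
\sum_{j<k}\big(|w_j+w_k|^2-1\big)=\frac{n(n-3)}2 .
\]
For $n\ge4$ and small $\eps\neq0$, the configuration $v$ has a larger product of distances than $w$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}, parts (i) and (ii)]
Let $n\ge4$ and $f_\eps(q)=q+\eps q^3$. The set of Fekete configurations is compact. So Lemmas \ref{first} and \ref{moment} give $c_n>0$ such that, for each $0<r\le1$,
\[
\log\frac{d_n(f_\eps(r\B))}{d_n(r\B)}=-c_nr^2\eps+o(\eps).
\]
The normalized function $f=f_\eps\,d_n(\B)/d_n(f_\eps(\B))$ belongs to $\mathcal F_n$. For fixed $r<1$ and small $\eps>0$, it satisfies both $|\p_cf(0)|>1$ and $d_n(f(r\B))>d_n(r\B)$. Together with Proposition \ref{area}, this proves (i), and it proves (ii) for $n\ge4$.

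Let $n=3$ and take
\[
g(q)=q^2(2-i)+q^4i .
\]
Every two-dimensional subspace of $\HH$ contains some $J\in\s$, and has an orthonormal basis $e^{I\beta},J$ with $I\in\s$, $I\perp J$. The Fekete configurations are thus the triples
\[
w_j=e^{I\beta}\cos\alpha_j+J\sin\alpha_j,\qquad\alpha_j=\alpha+2\pi j/3 .
\]
For $|w|=1$ and $x=\RRe w$ we have $w^2=2x^2-1+2x\IIm w$ and $\IIm(w^4)=(8x^3-4x)\IIm w$. The frequencies $2$ and $4$ in $\alpha_j$ have zero mean over $j$, so
\[
\frac13\sum_jw_j^2=-\sin^2\beta+I\sin\beta\cos\beta,\qquad
\frac13\sum_j\IIm(w_j^4)=I\sin\beta\cos\beta\,(1-3\sin^2\beta).
\]
Consequently
\[
\frac13\sum_j\RRe g(rw_j)=-2r^2\sin^2\beta+\langle I,i\rangle\sin\beta\cos\beta\,\big(r^2-r^4+3r^4\sin^2\beta\big).
\]
For $r=1$ this equals $-\sin^2\beta\,(2-3\langle I,i\rangle\sin\beta\cos\beta)$, whose maximum is $0$. For $r<1$ it is positive when $I=i$ and $\beta>0$ is small. By Lemma \ref{first}, $d_3(f_\eps(r\B))>r\,d_3(f_\eps(\B))$ for small $\eps>0$. Normalizing $f_\eps$ completes the proof.
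\end{proof}

\section{The Euclidean diameter case}

We now prove part (iii) of Theorem \ref{euclid}. By the maximum principle, the diameter of $f(r\overline\B)$ is attained at the images of two points of modulus $r$.

\begin{pro}\label{small}
If $f\in\mathcal F_2$ and $0<r\le1/4$, then
\[
\Diam f(r\B)\le2r\Big(1-\frac{1-|a_1|^2}{40}\Big).
\]
In particular $\Diam f(r\B)\le2r$, and equality forces $f$ to be affine.
\end{pro}

\begin{proof}
We may assume $a_1=a\ge0$. Put $b=\sqrt{1-a^2}$. By \eqref{H2}, $\sum_{m\ge2}|a_m|^2\le3b^2$. The Schwarz Lemma, applied to $\frac12(f(q)-f(-q))$, shows that $|\sum_{l\ge0}q^{2l}a_{2l+1}|\le1$ on $\B$. Projecting onto a plane $L_I$ that contains $a_{2l+1}$ and using Theorem \ref{plane}(d), we get $|a_{2l+1}|\le b^2$ for $l\ge1$.

Let $|p|=|q|=r$ and $|p+q|=2rs$, so that $|p-q|=2r\sqrt{1-s^2}$. By \eqref{squares},
\[
|p^{2l}-q^{2l}|\le lr^{2l-2}|p^2-q^2|\le4lr^{2l}s .
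\]
Since $\sum_{l\ge1}l^2r^{4l-4}=(1+r^4)/(1-r^4)^3$, the Cauchy-Schwarz inequality gives
\[
\frac{|f(p)-f(q)|}{2r}\le a\sqrt{1-s^2}+bs\sqrt{\frac{12r^2(1+r^4)}{(1-r^4)^3}}+\frac{b^2r^2}{1-r^2}
\le1-\frac{b^2+s^2}2+\frac9{10}bs+\frac{b^2}{15}.
\]
The last expression is at most $1-b^2/40$. If $b=0$, then $f$ is affine by \eqref{H2}.
\end{proof}

To see that the growth bound fails near $r=1$, we use a variation of second order.

\begin{lem}\label{second}
Let $h$ and $g$ be even regular functions on a ball of radius greater than $1$, and let $f_\eps(q)=q+\eps h(q)+\eps^2qg(q)$. For $u\ne0$ put
\[
Q(u)=\max\big\{\langle Dh(u)t,u/|u|\rangle^2:\ t\perp u,\ |t|=1\big\}.
\]
Then, for $0<r\le1$ and $\eps\to0^+$,
\[
\frac{\Diam f_\eps(r\B)}r=2+\eps^2\max_{|u|=r}\big(Q(u)+2\RRe g(u)\big)+O(\eps^3).
\]
\end{lem}

\begin{proof}
Replacing $f_\eps(q)$ by $f_\eps(rq)/r$, we may assume $r=1$. Any two points of $\p\B$ can be written as $t\pm\gamma u$, with $|u|=1$, $t\perp u$ and $\gamma=\sqrt{1-|t|^2}$. Since $h$ and $g$ are even,
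\[
f_\eps(t+\gamma u)-f_\eps(t-\gamma u)=2\gamma u+2\eps Dh(u)t+2\eps^2ug(u)+O(\eps|t|^2+\eps^2|t|).
\]
The modulus of this vector is at most $2-|t|^2+O(\eps|t|+\eps^2)$, and equals $2+O(\eps^2)$ when $t=0$. So the maximum is attained with $|t|=O(\eps)$. In that range the modulus is
\[
2-|t|^2+2\eps\langle Dh(u)t,u\rangle+2\eps^2\RRe g(u)+O(\eps^3).
\]
Maximize first in $t$ and then in $u$.
\end{proof}

\begin{pro}\label{fail}
For every $r<1$ close enough to $1$ there is a bounded regular function $f$ on $\B$ with $\Diam f(r\B)>r\Diam f(\B)$.
\end{pro}

\begin{proof}
For small $\tau>0$ consider the rational functions with real coefficients
\[
\omega(q)=\frac{\tau^2}{1+\tau^2-q^2},\qquad\chi(q)=\frac{q^2-\tau^3\omega(q)}2,
\]
and the polynomial
\[
\kappa(p)=(1+p)^2+(p^3-2p)i-\tfrac18(3-4p^2+2p^4).
\]
We apply Lemma \ref{second} to the even regular functions
\[
h(q)=\chi(q)j,\qquad g(q)=\frac\tau4\,\kappa\big(2\omega(q)-1\big).
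\]
In the estimates below, the constants are independent of $\tau$ and of $u\in\overline\B\setminus\{0\}$.

\emph{Computation of $Q$.} Write $u=x+yI$ with $I=I_1i+I_2j+I_3k$, and let $z=x+\iota y$. Put $\alpha=\RRe\chi'(z)$ and $\beta=\IIm\chi(z)/y$, where $\beta$ is extended by continuity to $y=0$. For $t\in L_I$ we have $Dh(u)t=t\chi'(u)j$, and for $t\perp L_I$ we have $Dh(u)t=\beta tj$. Summing the squares of $\langle Dh(u)t,u/|u|\rangle$ over an orthonormal basis of $u^\perp$ adapted to this splitting, we find
\[
Q(u)=I_2^2\alpha^2+(1-I_2^2)\beta^2 .
\]
Write $\omega=\omega(z)$. Since $\RRe(1-z^2)\ge0$, we have $|\omega|\le1$ and $|1-z^2||\omega|\le\tau^2$. Both $|y|$ and $1-x^2$ are at most $|1-z^2|$. Hence $|y\omega|\le\tau^2$ and $(1-x^2)|\omega|\le\tau^2$. From $\omega'=2z\omega^2/\tau^2$ and $\IIm\omega=2xy|\omega|^2/\tau^2$ we get
\[
\alpha=x(1-\tau\RRe\omega^2)+O(\tau^3),\qquad\beta=x(1-\tau|\omega|^2).
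\]
It follows that
\[
Q(u)=x^2+2\tau\big(2I_2^2(\IIm\omega)^2-|\omega|^2\big)+O(\tau^2).
\]
Let $p=2\omega(u)-1=p_0+p_1i+p_2j+p_3k$, so that $p_2=2I_2\IIm\omega$. Then
\begin{equation}\label{QTheta}
Q(u)+2\RRe g(u)=x^2+\frac\tau2\,\Theta(p)+O(\tau^2),
\end{equation}
where
\begin{align*}
\Theta(p)&=2p_2^2-|1+p|^2+\RRe\kappa(p)\\
&=-2p_1^2-2p_3^2+p_1\big(2-3p_0^2+|\IIm p|^2\big)-\tfrac18\RRe(3-4p^2+2p^4).
\end{align*}

\emph{The function $\Theta$ violates the maximum principle.} If $|p|=1$ and $p_0=\cos\theta$, then
\[
2-3p_0^2+|\IIm p|^2=1-2\cos2\theta,\qquad\RRe(3-4p^2+2p^4)=(1-2\cos2\theta)^2 .
\]
Thus on the unit sphere
\[
\Theta(p)=-2p_3^2-2\Big(p_1-\frac{1-2\cos2\theta}4\Big)^2\le0 .
\]
In contrast, $\Theta(i/2)=-\frac12+\frac98-\frac{33}{64}=\frac7{64}$.

\emph{Conclusion.} If $|u|=1$, then $\RRe(1-z^2)=\frac12|1-z^2|^2$, so
\[
1-|p|^2=4(\RRe\omega-|\omega|^2)=\frac{2|\omega|^2|1-z^2|^2}{\tau^2}\in[0,2\tau^2].
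\]
Hence $\Theta(p)\le O(\tau^2)$, and \eqref{QTheta} gives
\[
\max_{|u|=1}(Q+2\RRe g)\le1+O(\tau^2).
\]
Now let $u_\tau\in L_i$ be the square root of $1-\tau^2(3-4i)/5$ that is close to $1$. For small $\tau$, its modulus $r_\tau$ is less than $1$, depends continuously on $\tau$, and tends to $1$ as $\tau\to0$. At $u_\tau$ we have $p=i/2$ and $x^2=1+O(\tau^2)$. So \eqref{QTheta} gives
\[
\max_{|u|=r_\tau}(Q+2\RRe g)\ge1+\frac{7\tau}{128}-O(\tau^2).
\]
For each sufficiently small $\tau$ this exceeds the maximum over $|u|=1$. With $\tau$ fixed, Lemma \ref{second} then gives $\Diam f_\eps(r_\tau\B)>r_\tau\Diam f_\eps(\B)$ for small $\eps>0$. The radii $r_\tau$ cover an interval of the form $(r_0,1)$.
\end{proof}

After normalization, Propositions \ref{small} and \ref{fail} give part (iii) of Theorem \ref{euclid}, whose proof is now complete.

\begin{oss}
The radius $1/4$ in Proposition \ref{small} is not optimal. We have not determined the exact set of radii $r$ for which $\Diam f(r\B)\le2r$ holds throughout $\mathcal F_2$. For $n\ge3$ the corresponding set is empty, by Theorem \ref{euclid}(ii).
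\end{oss}

\end{document}
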